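\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathscr{C}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\Resolve}{\texttt{Resolve}}

\title{Perfect Sampling of Hypergraph Independent Sets via Last Exits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Qiu, Wang and Zhang showed that hypergraph independent sets can be sampled perfectly under a condition resembling the asymmetric Lov\'asz local lemma. We give a short, self-contained proof of this theorem and of its two companions for uniform and for linear hypergraphs. All three follow from one inequality, obtained by cutting a dependency path where it last meets its first step. For $k$-uniform hypergraphs of maximum degree $d$, the same inequality widens the range from $d\le c\cdot 2^{k/2}/k$ to $d\le c\cdot 2^{k/2}/\sqrt{k}$.
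\end{abstract}

\maketitle

\section{Introduction}

An independent set of a hypergraph $\Phi=(V,\C)$ on $n$ vertices is a subset of $V$ that contains no hyperedge. For $k$-uniform hypergraphs of maximum degree $d$, the complexity of sampling such a set uniformly changes at $d\approx 2^{k/2}$. Hermon, Sly and Zhang \cite{HSZ19} proved that Glauber dynamics mixes rapidly when $d\le c\cdot 2^{k/2}$, using information percolation \cite{LS16}, whereas approximate counting is NP-hard when $d\ge 5\cdot 2^{k/2}$ \cite{BGGGS19}.

Qiu, Wang and Zhang \cite{QWZ22} obtained a \emph{perfect} sampler, one whose output is exactly uniform, by applying coupling from the past \cite{PW96} to the systematic scan. In this chain, the past can influence the present only along a path of overlapping hyperedges whose random bits all equal $1$. The overlaps make such paths hard to count. The proof in \cite{QWZ22} shortens them to induced paths in a witness graph adapted from \cite{HSW21}, and then enumerates these in two ways. For general hypergraphs it maps them to a multi-type Galton--Watson process. For uniform hypergraphs it classifies triples of consecutive steps into three types and handles the hardest type by linear programming duality.

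In this article we avoid the enumeration. Consider the \emph{last} step of a path that overlaps its first step. Whatever follows uses none of the bits of the first step, so it is independent of them, and it is again a path of the same kind. This gives a linear inequality between path probabilities (Lemma~\ref{lem:exit}), and iterating it is the whole analysis.

Throughout, hyperedges are nonempty and no vertex is isolated (an isolated vertex can be decided by a fair coin). Let $\Gamma^+(C)$ be the set of hyperedges $C'$ such that some hyperedge meets both $C$ and $C'$, and let $\Gamma(C):=\Gamma^+(C)\setminus\{C\}$. For the running times, put
\[
K(\beta,\eps):=1+\frac{\log(2+\beta)}{-\log(1-\eps)}.
\]

\begin{theorem}\label{thm:asym}
Suppose that $\eps\in(0,1)$ and $x:\C\to(0,1)$ satisfy
\begin{equation}\label{eq:lll}
\forall C\in\C:\quad 2|C|\cdot 2^{-|C|}\le(1-\eps)\cdot x(C)\prod_{C'\in\Gamma(C)}(1-x(C')),
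\end{equation}
and let $\beta:=\sum_{C\in\C}\frac{x(C)}{1-x(C)}$. Then Algorithm~\ref{alg} outputs a uniformly random independent set of $\Phi$ in expected time $O\big(K(\beta,\eps)\sum_{C\in\C}|C|^2\big)$.
\end{theorem}

This is \cite[Theorem~1]{QWZ22}. The time bound there is $\frac{\log\beta}{-\log(1-\eps)}\sum_{C\cap C'\ne\varnothing}|C||C'|$, where $\log\beta$ and the whole first factor must be read as at least a positive constant. Our bound keeps only the terms with $C=C'$, and the algorithm needs to know neither $x$ nor $\eps$.

For uniform hypergraphs, \cite[Theorem~2]{QWZ22} assumes $d\le\frac{1-\eps}{20}\cdot\frac{2^{k/2}}{k}$. Our inequality gains a factor of order $\sqrt k$, although it still falls short of the range of \cite{HSZ19} for approximate sampling.

\begin{theorem}\label{thm:sym}
Suppose that $\Phi$ is $k$-uniform with maximum degree $d\le\frac{1-\eps}{8}\cdot\frac{2^{k/2}}{\sqrt k}$ for some $\eps\in(0,1)$. Then Algorithm~\ref{alg} outputs a uniformly random independent set of $\Phi$ in expected time $O(K(n,\eps)\cdot kdn)$.
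\end{theorem}

A hypergraph is \emph{linear} when distinct hyperedges have at most one common vertex. The next statement contains \cite[Theorem~3]{QWZ22}, which assumes $d\le\frac{1-\eps}{4}\cdot\frac{2^k}{k^2}$.

\begin{theorem}\label{thm:lin}
Suppose that $\Phi$ is linear and $k$-uniform with maximum degree $d\le\frac{1-\eps}{2}\cdot\frac{2^k}{k(k+1)}$ for some $\eps\in(0,1)$. Then Algorithm~\ref{alg} outputs a uniformly random independent set of $\Phi$ in expected time $O(K(n,\eps)\cdot kdn)$.
\end{theorem}

\subsection*{Relation to earlier work}
The algorithm is not new. It is the \emph{coupling towards the past} of Feng, Guo, Wang, Wang and Yin \cite{FGWWY22}, run at all vertices with shared bits. Their analysis, aimed at deterministic counting, covers $d\le 2^{k/2}/(\sqrt{8\mathrm e}\,k^2)$. Our slices are the vertices of the witness graph of \cite{QWZ22}, and the distinction between small and large overlaps appears in \cite{HSZ19,QWZ22}. Deriving exponential decay by cutting a path at the boundary of a set is a classical device in percolation and statistical mechanics \cite{Ham57,Sim80,DT16}. What we add is its use on a single slice, in place of the enumeration of paths.

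For general constraint satisfaction problems with violation probability $p$ and dependency degree $D$, Liu, Wang, Yin, Zhang and Zhou \cite{LWYZZ26} recently gave an exact sampler when $4\mathrm e\,p(D+1)^2\le1$. In our setting this covers $d\le c\cdot 2^{k/2}/k$. Achlioptas \cite{Ach26} and Jain, Mizgerd and Pham \cite{JMP26} gave approximate samplers under asymmetric conditions. These works are far more general than ours, and they rest on a signed expansion over $2$-trees. The proofs below use none of the results cited above.

\section{Preliminaries}

\subsection{Hypergraph independent sets}
Let $V=[n]$. We identify a subset of $V$ with its indicator, a coloring in $\{0,1\}^V$, and write $\mu$ for the uniform distribution on independent sets. A vertex $v$ is \emph{blocked} in a coloring if, for some hyperedge $C\ni v$, all of $C\setminus\{v\}$ has color $1$. Under $\mu$, given the colors of the other vertices, $v$ has color $0$ if it is blocked and a uniformly random color otherwise.

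\subsection{Systematic scan}
Times are integers $t\le0$, and all intervals are intervals of integers. Let $v_t\in[n]$ be the vertex congruent to $t$ modulo $n$, and let $(R_t)_{t\le0}$ be independent uniform bits. Step $t$ of the \emph{systematic scan} gives $v_t$ the color $0$ if it is blocked, and the color $R_t$ otherwise. This redraws the color of $v_t$ from its conditional distribution, so every step preserves $\mu$.

\section{Perfect Sampler via Backward Exploration}

We first describe the sampler and reduce its analysis to the probability of one percolation event.

\subsection{Slices and paths}
For a time $t$ and a hyperedge $C\ni v_t$, the \emph{slice} with \emph{label} $C$ and \emph{top} $t$ is the set
\[
\{s\in(t-n,t]:v_s\in C\}.
\]
It consists of the latest update time of each vertex of $C$, so it has $|C|$ elements. A slice $e$ is \emph{open} if $R_s=1$ for all $s\in e$.

A \emph{path} is a sequence of slices $(e_0,\dots,e_r)$, $r\ge0$, in which the top of $e_{i+1}$ is an element of $e_i$ other than the top of $e_i$. Tops therefore decrease strictly along a path. A path is \emph{open} if all its slices are.

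Given an integer $L\ge0$, set $T:=(2L+1)n$. Call a path \emph{deep} if its last slice contains a time $\le-T$. Let $\B_L$ be the event that an open deep path starts at some slice with top in $(-n,0]$.

\subsection{The perfect sampler}
Algorithm~\ref{alg} works out the color assigned at step $t$ by asking for the earlier colors that could block $v_t$. The bits $R_t$ are drawn on demand, $n$ at a time, and are stored along with the computed values $z_t$.

\begin{algorithm}[ht]
\caption{Coupling towards the past}\label{alg}
\SetKwProg{Fn}{Function}{:}{}
\KwIn{A hypergraph $\Phi=(V,\C)$.}
\KwOut{A sample from $\mu$.}
\Fn{$\Resolve(t)$}{
  \If{$z_t$ has not been computed}{
    $z_t\gets R_t$\;
    \ForEach{open slice $e$ with top $t$}{
      \lIf{$\Resolve(s)=1$ for all $s\in e\setminus\{t\}$}{$z_t\gets0$}
    }
  }
  \Return{$z_t$}\;
}
\Return{the coloring $v_t\mapsto\Resolve(t)$, $t\in(-n,0]$}\;
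\end{algorithm}

\begin{theorem}\label{thm:sampler}
Suppose that $\Prob{\B_L}\le\beta(1-\eps)^L$ for all $L\ge0$, where $\beta>0$ and $\eps\in(0,1)$. Then Algorithm~\ref{alg} halts almost surely, its output has distribution $\mu$, and its expected running time is $O\big(K(\beta,\eps)\sum_{C\in\C}|C|^2\big)$.
\end{theorem}

\begin{proof}
The slices that trigger a sequence of nested calls form an open path, whose last slice contains the argument of the innermost call. So if $\B_L$ fails, every call has argument greater than $-T$. Since nested arguments decrease, the algorithm then halts. As $\Prob{\B_L}\to0$, it halts almost surely.

To identify the output, fix $L$. Draw a coloring from $\mu$ independently of the bits, apply the steps $t\in(-T-n,0]$ of the scan to it, and let $Z_t$ be the color assigned at step $t$. The final coloring $v_t\mapsto Z_t$, $t\in(-n,0]$, has distribution $\mu$. For $t>-T$, we have $Z_t=0$ if some slice $e$ with top $t$ has $Z_s=1$ for all $s\in e\setminus\{t\}$, and $Z_t=R_t$ otherwise. Since $Z_s\le R_s$, this rule is unchanged if only open slices are considered, and it is then the rule of $\Resolve$. Hence, if $\B_L$ fails, induction on $t$ shows that every call $\Resolve(t)$ returns $Z_t$. The output is therefore within total variation distance $\Prob{\B_L}$ of $\mu$. Letting $L\to\infty$ shows that its distribution is $\mu$.

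Computing $z_t$ costs $O(\sum_{C\ni v_t}|C|)$ apart from the nested computations, so $n$ consecutive times cost $O(\sum_C|C|^2)$. If $J$ is the least $L$ for which $\B_L$ fails, the total cost is $O\big((J+1)\sum_C|C|^2\big)$. Finally,
\[
\mathbf E[J]\le\sum_{L\ge0}\min\{1,\beta(1-\eps)^L\}\le\left\lceil\frac{\log(2+\beta)}{-\log(1-\eps)}\right\rceil+\frac1\eps=O(K(\beta,\eps)),
\]
because $\frac1\eps\le1+\frac1{-\log(1-\eps)}$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:asym}, \ref{thm:sym} and \ref{thm:lin}}
Combine Theorem~\ref{thm:sampler} with Lemmas~\ref{lem:asym}, \ref{lem:sym} and~\ref{lem:lin} below, respectively. In the two uniform cases, $\sum_C|C|^2=k\sum_C|C|\le kdn$.

\section{Percolation via Last Exits}

It remains to bound $\Prob{\B_L}$. Fix $L$, and let $p(e)$ be the probability that an open deep path starts at the slice $e$.

\subsection{The last-exit inequality}
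Fix an integer $a\ge0$; Theorem~\ref{thm:asym} needs only $a=0$. A hyperedge $C'$ is \emph{light} for $C$ if $1\le|C\cap C'|\le a$, and \emph{heavy} for $C$ if $|C\cap C'|>a$. Let $U(C)\subseteq V$ be the union of the hyperedges that are heavy for $C$. For a slice $e$ with label $C$ and top $t$, let
\begin{itemize}
\item $A(e)$ be the set of slices whose top lies in $(t-n,t)$ and whose label is light for $C$;
\item $B(e)$ be the set of slices whose top $s$ lies in $(t-2n,t)$ and satisfies $v_s\in U(C)$.
\end{itemize}

\begin{lemma}\label{lem:exit}
If $e$ has label $C$ and top $t\ge-T+2n$, then
\[
p(e)\le2^{a-|C|}\sum_{g\in A(e)}p(g)+2^{-|C|}\sum_{g\in B(e)}p(g).
\]
\end{lemma}

\begin{proof}
Let $(e_0,\dots,e_r)$ be an open deep path with $e_0=e$. All times in $e$ exceed $-T+n$ and all times in $e_r$ are below $-T+n$, so $e_r$ misses $e$. On the other hand, $e_1$ meets $e$. Let $e_i$ be the last slice of the path that meets $e$, so that $1\le i<r$. Its top lies in $(t-n,t)$, and its label meets $C$.
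\begin{itemize}
\item If that label is light, put $g:=e_i$. Then $g\in A(e)$ and $|e\setminus g|\ge|C|-a$.
\item If it is heavy, put $g:=e_{i+1}$. The top of $g$ lies in $e_i$, so $g\in B(e)$, and $|e\setminus g|=|C|$.
\end{itemize}
In both cases, the following two events occur:
\begin{enumerate}
\item $R_s=1$ for all $s\in e\setminus g$;
\item some open deep path starts at $g$ and has all its slices disjoint from $e\setminus g$.
\end{enumerate}
For a fixed $g$, these events depend on disjoint sets of bits. The first has probability $2^{-|e\setminus g|}$, and the second has probability at most $p(g)$. A union bound over $g$ finishes the proof.
\end{proof}

Iterating the inequality gives a criterion that involves only the hypergraph.

\begin{lemma}\label{lem:weights}
Suppose that weights $w(C)\ge2^{-|C|}$ satisfy, for every $C\in\C$,
\begin{equation}\label{eq:weights}
2^a\sum_{C'\text{ light for }C}|C'|\,w(C')+2\sum_{C'\in\C}|C'\cap U(C)|\,w(C')\le(1-\eps)\,2^{|C|}\,w(C).
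\end{equation}
Then $\Prob{\B_L}\le(1-\eps)^L\sum_{C\in\C}|C|\,w(C)$.
\end{lemma}

\begin{proof}
We show by induction on $j\ge0$ that $p(e)\le(1-\eps)^jw(C)$ whenever $e$ has label $C$ and top at least $-T+2nj$. For $j=0$ we have $p(e)\le\Prob{e\text{ is open}}=2^{-|C|}\le w(C)$.

For $j\ge1$, the induction hypothesis for $j-1$ applies to every slice in $A(e)\cup B(e)$. Each vertex is updated once in any $n$ consecutive steps. So a light hyperedge $C'$ labels at most $|C'|$ slices of $A(e)$, and any hyperedge $C'$ labels at most $2|C'\cap U(C)|$ slices of $B(e)$. By Lemma~\ref{lem:exit}, $p(e)$ is at most $(1-\eps)^{j-1}2^{-|C|}$ times the left side of \eqref{eq:weights}, which completes the induction.

Now take $j=L$, for which $-T+2nj=-n$. Each hyperedge $C$ labels exactly $|C|$ slices with top in $(-n,0]$, and a union bound over these slices gives the claim.
\end{proof}

\subsection{General hypergraphs}

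\begin{lemma}\label{lem:asym}
Under the hypothesis of Theorem~\ref{thm:asym}, $\Prob{\B_L}\le\beta(1-\eps)^L$ for all $L\ge0$.
\end{lemma}

\begin{proof}
Take $a=0$, $y(C):=\frac{x(C)}{1-x(C)}$ and $w(C):=y(C)/|C|$. Then $\sum_C|C|\,w(C)=\beta$, and \eqref{eq:lll} gives $w(C)\ge x(C)/|C|\ge2^{-|C|}$. No hyperedge is light, and $C'$ meets $U(C)$ exactly when $C'\in\Gamma^+(C)$. So the left side of \eqref{eq:weights} is at most
\[
2\sum_{C'\in\Gamma^+(C)}y(C')\le2\prod_{C'\in\Gamma^+(C)}(1+y(C'))=\frac{2}{(1-x(C))\prod_{C'\in\Gamma(C)}(1-x(C'))}.
\]
By \eqref{eq:lll}, this is at most $(1-\eps)\,2^{|C|}\,w(C)$, and Lemma~\ref{lem:weights} applies.
\end{proof}

\subsection{Uniform hypergraphs}
Let $\Phi$ be $k$-uniform with maximum degree $d\le2^k$, and take $w\equiv2^{-k}$. Then $\sum_C|C|\,w(C)\le dn2^{-k}\le n$. At most $kd$ hyperedges meet a given $C$, and $\sum_{C'}|C'\cap U(C)|\le d\,|U(C)|$. By Lemma~\ref{lem:weights}, we thus have $\Prob{\B_L}\le n(1-\eps)^L$ as soon as, for some $a$,
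\begin{equation}\label{eq:uniform}
\forall C\in\C:\quad 2^ak^2d+2d\,|U(C)|\le(1-\eps)\,2^k.
\end{equation}
With $a=0$ and $|U(C)|\le k^2d$, it suffices that $3k^2d^2\le(1-\eps)2^k$. This already covers the range of \cite[Theorem~2]{QWZ22}. A larger $a$ does better.

\begin{lemma}\label{lem:sym}
Under the hypothesis of Theorem~\ref{thm:sym}, $\Prob{\B_L}\le n(1-\eps)^L$ for all $L\ge0$.
\end{lemma}

\begin{proof}
Take $a=\lfloor k/4\rfloor$. Since $\sum_{C'}|C\cap C'|\le kd$, at most $4d$ hyperedges are heavy for $C$, and so $|U(C)|\le4kd$. The left side of \eqref{eq:uniform} is therefore at most
\[
2^{k/4}k^2d+8kd^2\le(1-\eps)\,2^k\cdot\frac{k^{3/2}2^{-k/4}+1}{8}.
\]
The maximum of $k^{3/2}2^{-k/4}$ over real $k>0$ is $\big(\frac{6}{\mathrm e\ln2}\big)^{3/2}<6$, so \eqref{eq:uniform} holds.
\end{proof}

\subsection{Linear hypergraphs}

\begin{lemma}\label{lem:lin}
Under the hypothesis of Theorem~\ref{thm:lin}, $\Prob{\B_L}\le n(1-\eps)^L$ for all $L\ge0$.
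\end{lemma}

\begin{proof}
Take $a=1$. By linearity, only $C$ itself can be heavy for $C$, so $|U(C)|\le k$. The left side of \eqref{eq:uniform} is at most $2k(k+1)d\le(1-\eps)\,2^k$.
\end{proof}

\end{document}
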